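\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem*{thmmain}{Theorem \ref{main}}
\newtheorem*{thmfive}{Theorem \ref{five}}
\newtheorem*{corocta}{Corollary \ref{octa}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Six octahedral numbers and a small seventh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an odd integer-valued cubic polynomial with positive leading coefficient and no fixed prime divisor. We prove that for every $\epsilon>0$, every sufficiently large $n$ is a sum of seven positive values of $f$, one of which is less than $n^\epsilon$. In particular, the gaps between sums of six octahedral numbers, or of six tetrahedral numbers, are smaller than any fixed power. The ternary quadratic form of Linnik's method is replaced by a family of binary forms, all of which are asked to represent the same number.
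\end{abstract}

\maketitle

\section{Introduction}

Pollock \cite{pollock} predicted that five tetrahedral numbers $\frac{x^3-x}{6}$, or seven octahedral numbers $\frac{2x^3+x}{3}$, are enough to represent any positive integer. For large integers one expects that four of either kind will do.

Hua \cite{hua} proved that eight values of a cubic polynomial suffice for all large integers, provided that the polynomial is not constant modulo any prime. Linnik \cite{linnik} obtained seven in the case of cubes. Brady \cite{brady} carried Linnik's method over to a large class of cubic polynomials, which includes the tetrahedral and octahedral ones, and again obtained seven. More recently, Basak, Dong, Saettone and Zaharescu \cite{bdsz} settled corrected forms of Pollock's conjectures on icosahedral and dodecahedral numbers.

Six summands are a natural barrier. The usual minor arc estimates would just fail with six variables even if one knew the conjectured sixth moment of the cubic Weyl sum (see \cite{wang} for the conditional theory of that moment). Linnik's method spends six variables on a ternary quadratic form, and it needs a seventh of size about $n^{1/3}$ to solve a congruence. We show that six summands can do all the work up to an error $n^\epsilon$, and that the error can itself be taken to be a value of $f$.

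\begin{thmmain}
Let $f$ be an odd integer-valued cubic polynomial with positive leading coefficient which is not constant modulo any prime, and let $\epsilon>0$. Then every sufficiently large integer $n$ can be written as
\[
n=f(x_1)+\cdots+f(x_6)+f(w),\qquad 0<f(w)<n^\epsilon,
\]
where $x_1,\dots,x_6,w$ are positive integers and $x_1,\dots,x_6\gg_f n^{1/3}$.
\end{thmmain}

\begin{corocta}
For every $\epsilon>0$, every sufficiently large $n$ is a sum of seven positive octahedral numbers, one of which is less than $n^\epsilon$. In particular the interval $(n-n^\epsilon,n)$ contains a sum of six positive octahedral numbers. The same statements hold for tetrahedral numbers.
\end{corocta}

To explain the method, write $f(x)=a\frac{x^3-x}{6}+cx$. Using two of Linnik's pairs instead of three gives
\begin{align*}
&f(A+x)+f(A-x)+f(A'+y)+f(A'-y)+f(V)\\
&\qquad=2f(A)+2f(A')+f(V)+a(Ax^2+A'y^2).
\end{align*}
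A single binary form represents too few numbers to be of use, so we would like to vary $A$ and $A'$. The difficulty is that this normally changes the number to be represented as well. We get around it by means of a rational curve on which
\[
2f(A)+2f(A')+f(V)=3f(L)
\]
is constant. The identity $4f(2)+f(7)=3f(5)$ is one point of this curve. The curve has homogeneous coordinates $s,t$ in which the discriminant of the binary form is $-st$ times a square. Thus if
\[
n=f(u)+f(w)+3f(L)+aLm,
\]
then we may choose the quadratic field after seeing the prime factors of $m$.

For $A,A',V$ to be integers, the denominators of all the points we might use have to divide $L$. We therefore use only points with friable denominators. (A number is \emph{$y$-friable} if it has no prime factor greater than $y$.) The outcome is the following statement, in which $f$ no longer appears.

\begin{thmfive}
Fix $\delta>0$ and $R\ge1$. For every sufficiently large $n$ there are a positive integer $B\le\exp((\log n)^{2/3})$, divisible by every prime up to $(\log n)^{1/2}$, and a set $\mathcal E$ of at most $n^\delta$ primes, with the following property. Let $m\le n$ be a positive integer with $m\equiv1\pmod B$ which has at most $R$ prime factors, none of them in $\mathcal E$. Let $L$ be a positive multiple of the largest divisor $B_0$ of $B$ prime to $21$, with $L^2\ge500B^2m$. Then there are integers $x_1,\dots,x_5\ge L/10$ such that
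\[
x_1+\cdots+x_5=3L,\qquad x_1^3+\cdots+x_5^3=3L^3+6LB^2m.
\]
\end{thmfive}

It remains to choose $u$ and $w$. As in \cite{brady}, most of $L$ is a power of one prime $p$. Then $u$ is determined by a $p$-adic analytic function of $w$. An idea of Postnikov \cite{postnikov} shows that $u$ is well distributed even though $w$ runs over a very short range, and this is enough to sieve $m$.

Several other ingredients have a history. The bound for $\mathcal E$ is Linnik's large sieve argument for the least quadratic nonresidue \cite{linnik-nonresidue}. Green and Soundararajan \cite{green-sound} study representations by binary forms of small varying discriminant. Ding, Li, Liu, Sun and Zhao \cite{dllsz} use the binary form attached to two pairs of cubes in their theorem on eight cubes of primes. Friable values of binary forms are studied in \cite{bbdt}. Our polynomial identity is just the parametrization of a nodal cubic, and it may well occur in the literature on multigrade equations.

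We do not prove that six summands suffice for every large $n$. To take $w=0$ in our construction one would need $f(u)\equiv n$ to be solvable modulo all the primes dividing $L$, and for the octahedral and tetrahedral polynomials this fails for some $n$. Also, in contrast to \cite{brady}, we do not give an effective bound for the point from which the theorem holds.

\section{Some elementary lemmata}

Throughout, $f(x)=a\frac{x^3-x}{6}+cx$ with $a>0$ and $(a,c)=1$. These are exactly the polynomials allowed in Theorem \ref{main}. We also write $f(x)=a_1x^3+c_1x$, so that $a_1=a/6$.

We begin with the identity. For positive integers $i,j$, put
\begin{equation}\label{forms}
s=3i+j,\qquad t=i+3j,\qquad \Delta=(i+j)(i^2+3ij+j^2).
\end{equation}

\begin{lem}\label{identity}
Suppose that $\frac12\le i/j\le2$, that $L$ is a positive multiple of $\Delta$, and that
\[
m=(4ij)^2(X^2+stY^2)\le L^2/500
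\]
with $X,Y\in\Z$. Then there are integers $x_1,\dots,x_5\ge L/10$ with $\sum x_k=3L$ and $\sum x_k^3=3L^3+6Lm$.
\end{lem}
\begin{proof}
Let $S=i+j$ and $T=ij$, so that $\Delta=S(S^2+T)$, $s+t=4S$ and $st=3S^2+4T$. Put
\[
\alpha=j^2s,\qquad \beta=i^2t,\qquad \gamma=S(S^2+3T).
\]
Then $\alpha+\beta=S^3$ and $\alpha\beta=T^2(3S^2+4T)$. Hence $2\alpha+2\beta+\gamma=3\Delta$, and
\[
2\alpha^3+2\beta^3+\gamma^3=S^3\left(2S^6-18S^2T^2-24T^3+(S^2+3T)^3\right)=3\Delta^3.
\]
Next, we have
\[
16\Delta=(s+t)(S^2+st)=s(S+t)^2+t(S-s)^2.
\]
Together with the composition formula
\[
(sU^2+tV^2)(X^2+stY^2)=s(UX-tVY)^2+t(VX+sUY)^2,
\]
this gives $\Delta m=i^2j^2(sX'^2+tY'^2)$ for some integers $X',Y'$. In other words $\Delta m=\alpha x^2+\beta y^2$, where $x=iX'$ and $y=jY'$. The five integers
\[
\frac{L\alpha}{\Delta}\pm x,\qquad \frac{L\beta}{\Delta}\pm y,\qquad \frac{L\gamma}{\Delta}
\]
therefore have the required sum and the required sum of cubes.

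The ratio $\alpha/\Delta$ is a decreasing function of $i/j$, and it equals $7/33$ at $i/j=2$. So $\alpha>\Delta/5$, and by symmetry $\beta>\Delta/5$. It follows that $x^2,y^2\le5m\le L^2/100$. Since also $\gamma>\Delta$, all five integers are at least $L/10$.
\end{proof}

The next lemma turns rational representations into integral ones.

\begin{lem}\label{norm}
Let $D$ be a positive integer, let $g$ be the largest integer with $g^2\mid D$, and let $K=\Q(\sqrt{-D})$. Suppose that every ideal class of $K$ contains an integral ideal whose norm divides $z$. If the positive integer $m$ is the norm of an element of $K$, then $(2gz)^2m=X^2+DY^2$ for some integers $X,Y$.
\end{lem}
\begin{proof}
Let $m=\Nm\xi$. Since $m$ is an integer, comparing valuations at conjugate primes gives $(\xi)=\mathfrak a\mathfrak b\bar{\mathfrak b}^{-1}$ with $\mathfrak a,\mathfrak b$ integral. Write $\mathfrak b=(\nu)\mathfrak c$, where $\mathfrak c$ is integral and $\Nm\mathfrak c\mid z$. The element $z\xi\bar\nu/\nu$ has norm $z^2m$, and it generates the integral ideal $z\mathfrak a\mathfrak c\bar{\mathfrak c}^{-1}$. After multiplication by $2g$ it lies in $\Z[\sqrt{-D}]$.
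\end{proof}

We now turn to the equation $f(u)+f(w)=\nu$.

\begin{lem}\label{local}
For every integer $n$ there is a congruence class modulo $21$ with the following property. If $L$ lies in this class and $\nu$ is an integer with $\nu\equiv n-3f(L)\pmod{63}$, then $f(u)+f(w)=\nu$ is solvable in $\Z_\ell$ for every prime $\ell$.
\end{lem}
\begin{proof}
By \cite[Lemma 2]{brady}, the map $f:\Z_\ell\to\Z_\ell$ is surjective if $a_1$ is not a unit of $\Z_\ell$, and also if $\ell=3$ and $a_1,c_1$ are both units. So we may assume that $a_1$ is a unit, and that $3\mid c_1$ if $\ell=3$.

If $\ell=2$, then $c$ is odd and $c_1$ is even. Thus $f(u)$ and $f'(u)$ are odd for odd $u$. By Hensel's Lemma $f$ takes every odd value, and we can take $w\in\{0,1\}$.

If $\ell\ge5$ and $\ell\nmid c_1$, then $f$ takes $\lfloor\frac{2\ell+1}{3}\rfloor>\ell/2$ values modulo $\ell$, by a lemma of Watson (see \cite[Lemma 1]{brady}). So $f(u)\equiv\nu-f(w)\pmod\ell$ has a solution. For this $w$, the cubic in $u$ has a root modulo $\ell$ and has no triple root. It therefore has a simple root, which lifts to $\Z_\ell$.

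If $\ell\ge5$ and $\ell\mid c_1$, it is enough to solve $u^3+w^3\equiv\nu/a_1\pmod\ell$ with $(u,w)\not\equiv(0,0)$. This is clearly possible if $\ell\mid\nu$ or $\ell\equiv2\pmod3$, and it follows from Hasse's bound if $\ell\ge13$. For $\ell=7$ it is possible when $\nu/a_1\equiv0,\pm1,\pm2$. We can arrange this by choosing $L\equiv0$ or $\pm1\pmod7$.

Finally let $\ell=3$. For some $w_1\in\{0,1\}$, the number $f'(w_1)/3=a_1w_1^2+c_1/3$ is a unit. Since
\[
\frac{f(w_1+3T)-f(w_1)}9=\frac{f'(w_1)}3T+3a_1w_1T^2+3a_1T^3,
\]
the polynomial $f$ takes every value in $f(w_1)+9\Z_3$. As $f(x)\equiv a_1x\pmod3$, we can first choose $u$ with $f(u)+f(w_1)\equiv n\pmod3$, and then choose $L$ modulo $3$ with $3f(L)\equiv n-f(u)-f(w_1)\pmod9$.
\end{proof}

\begin{lem}\label{curve}
Let $p\nmid6a$ be prime, let $\nu\in\F_p$, and let $C$ be the curve $f(u)+f(w)=\nu$ over $\F_p$.
\begin{itemize}
\item[\rm a)] If $C$ contains a line over $\overline{\F}_p$, then $\nu=0$ and the line is $u=-\zeta w$ with $\zeta^3=1$.
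\item[\rm b)] Let $r\ge2$. If $\nu\ne0$ and $p$ is large enough in terms of $r$, then there is a point $(u_1,w_1)\in C(\F_p)$ with $f'(u_1)\ne0$ at which the expansion of $u$ in powers of $w-w_1$ has a nonzero coefficient in degree $r$.
\end{itemize}
\end{lem}
\begin{proof}
A line in $C$ must have the form $u=\lambda w+b$. Comparing the coefficients of $w^3$, $w^2$ and $1$ gives $\lambda^3=-1$, $b=0$ and $\nu=0$. This proves a).

Now let $\nu\ne0$. By a), the cubic $C$ is absolutely irreducible, so it has $p+O(\sqrt p)$ points. Implicit differentiation gives
\[
\frac{d^ru}{dw^r}=\frac{G_r(u,w)}{f'(u)^{2r-1}},
\]
where $G_r$ is a polynomial of degree $O_r(1)$. Substituting $u=-w+v$ turns the equation of $C$ into $f'(w)v-3a_1wv^2+a_1v^3=\nu$. So $C$ has the branch at infinity
\[
u=-w+\frac{\nu}{3a_1}w^{-2}+\cdots\in\F_p((1/w)).
\]
For $p>r+1$ the $r$th derivative of this series is not zero. Thus $G_r(u,w)f'(u)$ does not vanish identically on $C$. By B\'ezout's theorem it vanishes at only $O_r(1)$ points of $C$, and any other point will do.
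\end{proof}

The last lemma is a standard device, used for instance by Gowers \cite[Section 5]{gowers}.

\begin{lem}\label{partition}
For $r\ge0$ and $\kappa>0$ there is a $\tau>0$ such that the following holds for all large $T$. If $\Psi$ is any real polynomial of degree at most $r$, then any arithmetic progression with $T$ terms can be partitioned into progressions with at least $T^\tau$ terms, on each of which the values of $\Psi$ modulo $1$ lie in an arc of length $\kappa$.
\end{lem}
\begin{proof}
We induct on $r$, the case $r=0$ being trivial. We may assume that the progression is $1,\dots,T$. Let $\theta$ be the coefficient of degree $r$ in $\Psi$. By Vinogradov's theorem on small fractional parts (see \cite{baker}), there is a positive integer $d\le T^{1/2}$ with $\|\theta d^r\|\le T^{-b}$, where $b\in(0,1/2)$ depends only on $r$.

Partition $1,\dots,T$ into progressions of difference $d$, each with between $T^{b/2r}$ and $3T^{b/2r}$ terms. On each of these, regard $\Psi$ as a polynomial in the index. Its term of degree $r$ is within $O(T^{-b/2})$ of an integer. Now apply the inductive hypothesis, with $\kappa/2$ in place of $\kappa$, to the sum of the remaining terms.
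\end{proof}

\section{Odd cubic polynomials}

In this section we assume Theorem \ref{five}, which is proved in the next section. We also use Weyl's inequality, the Erd\H os--Tur\'an inequality, and the fundamental lemma of sieve theory; see \cite{baker,ik}.

\begin{thm}\label{main}
Let $f$ be an odd integer-valued cubic polynomial with positive leading coefficient which is not constant modulo any prime, and let $\epsilon>0$. Then every sufficiently large integer $n$ can be written as
\[
n=f(x_1)+\cdots+f(x_6)+f(w),\qquad 0<f(w)<n^\epsilon,
\]
where $x_1,\dots,x_6,w$ are positive integers and $x_1,\dots,x_6\gg_f n^{1/3}$.
\end{thm}
\begin{proof}
Fix an integer $r\ge\max(3,2/\epsilon)$. In the course of the proof we will define positive constants $\delta_1$ and $\delta$ which depend only on $r$. Let $B$, $B_0$ and $\mathcal E$ be given by Theorem \ref{five} for this $\delta$ and for $R=\lceil1/\delta_1\rceil$. Note that $B=n^{o(1)}$.

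\medskip\noindent\emph{The modulus.}
Take $p_0>\max(7,a)$ so large that Lemma \ref{curve} b) applies to all primes greater than $p_0$. Let $p$ be the least prime greater than $p_0$ which does not divide $n$. Then $p\ll\log n$.

Put $P=(2n/a)^{1/3}$, and choose $e$ with $10^5\le P/(B_0p^e)<10^5p$. For large $n$ we have $e\ge1$. We can then find a positive integer $\lambda<10^5p$ such that
\[
L=B_0p^e\lambda\in[0.999P,\ 0.9995P]
\]
and such that $L$ lies in the class modulo $21$ given by Lemma \ref{local}. Put $n'=n-3f(L)$. Since $n'=\frac a2(P^3-L^3)+O(L)$, we have
\begin{equation}\label{window}
0.0007\,aL^3<n'<0.0016\,aL^3.
\end{equation}
We will solve the congruence
\begin{equation}\label{congruence}
f(u)+f(w)\equiv\nu\pmod{aLB^3p\lambda},\qquad\text{where }\nu=n'-aLB^2.
\end{equation}

Write $6aLB^3p\lambda=qM$, with $q=p^k$ and $p\nmid M$. Then $q=n^{1/3+o(1)}$ and $M=n^{o(1)}$. By Lemma \ref{local}, and since $6f$ has integer coefficients, there are $u_0,w_0$ such that $f(u)+f(w)\equiv\nu\pmod{M/6}$ whenever $(u,w)\equiv(u_0,w_0)\pmod M$.

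We have $\nu\equiv n\not\equiv0\pmod p$, so we can take a point $(u_1,w_1)$ as in Lemma \ref{curve} b). Choose $0\le w_2<pM$ with $w_2\equiv w_1\pmod p$ and $w_2\equiv w_0\pmod M$. Hensel's Lemma gives a series $\sum b_iT^i\in\Z_p[[T]]$ such that
\[
f\Big(\sum_{i\ge0} b_iT^i\Big)+f(w_2+T)=\nu,
\]
and $b_r$ is a unit. Replace each $b_i$ by an integer congruent to it modulo $q$, and put
\[
W=p^{\lceil k/(r+1)\rceil}=n^{\frac1{3(r+1)}+o(1)},\qquad w(z)=w_2+MWz,\qquad \Phi(z)=\sum_{i=0}^rb_i(MWz)^i.
\]
Since $q\mid W^{r+1}$, the pair $(u,w(z))$ satisfies \eqref{congruence} whenever
\begin{equation}\label{root}
u\equiv\Phi(z)\pmod q,\qquad u\equiv u_0\pmod M.
\end{equation}

Let $\mathcal A$ be the set of integers $1\le z\le W$ for which \eqref{root} has a solution in $I=[L/20,L/10]$. This solution is unique, and we call it $u(z)$. For $z\in\mathcal A$ we have
\[
0<f(w(z))\le n^{\frac2{r+1}+o(1)}<n^\epsilon.
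\]
By \eqref{window} and \eqref{congruence} we can write
\begin{equation}\label{remainder}
n=f(u(z))+f(w(z))+3f(L)+aLB^2m(z),
\end{equation}
where
\[
m(z)\equiv1\pmod{Bp\lambda},\qquad 0<B^2m(z)<L^2/500.
\]
For large $n$ every prime factor of $pM$ divides $Bp\lambda$, so $m(z)$ is prime to $pM$. We need a $z$ for which $m(z)$ has few prime factors, none of them in $\mathcal E$.

\medskip\noindent\emph{Equidistribution.}
The leading coefficient of $\Phi(z)/q$ has denominator $q/W^r$, which lies between $W/p^r$ and $W$. Let $b$ be an integer prime to $p$, and let $\phi$ be a real polynomial of degree at most one. For $1\le h\le W^{1/2}$, the leading coefficient of $h(b\Phi/q+\phi)$ has denominator between $W^{1/2-o(1)}$ and $W$. Weyl's inequality therefore bounds the corresponding exponential sum over $1\le z\le W$ by $W^{1-2^{-r}+o(1)}$.

The same bound holds if $z$ is restricted to a congruence class, since detecting the class with additive characters only changes the linear term. Put $\sigma=2^{-r-1}$. By the Erd\H os--Tur\'an inequality, for any arc $J\subset\mathbb R/\Z$ we have
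\begin{equation}\label{equi}
\#\Big\{1\le z\le W:\ z\equiv z_0\ (\mathrm{mod}\ d),\ \frac{b\Phi(z)}q+\phi(z)\in J\Big\}=\frac{|J|W}d+O(W^{1-\sigma}),
\end{equation}
uniformly in $b,\phi,d,z_0$ and $J$.

Now let $d$ be prime to $pM$, and add the condition $u\equiv u'\pmod d$ to \eqref{root}. The solutions of the three congruences satisfy
\begin{equation}\label{crt}
\frac u{qMd}\equiv\frac{\overline{Md}\,\Phi(z)}q+\frac{\overline{qd}\,u_0}M+\frac{\overline{qM}\,u'}d\pmod1,
\end{equation}
where a bar denotes an inverse modulo the denominator. One of these solutions lies in $I$ exactly when the right hand side lies in the arc $I/(qMd)$. So \eqref{equi} gives
\[
\#\{z\in\mathcal A:\ z\equiv z_0,\ u(z)\equiv u'\ (\mathrm{mod}\ d)\}=\frac X{d^2}+O(W^{1-\sigma}),\qquad X=\frac{W|I|}{qM}=Wn^{-o(1)}.
\]

\medskip\noindent\emph{Small primes.}
Let $\varrho(d)$ be the number of solutions of $f(u)+f(w)\equiv n'\pmod d$. For squarefree $d$ prime to $pM$, the last estimate shows that
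\[
\#\{z\in\mathcal A:\ d\mid m(z)\}=\frac{\varrho(d)}{d^2}X+O(d^2W^{1-\sigma}).
\]
The function $\varrho$ is multiplicative, and $\varrho(\ell)\le3\ell$ for primes $\ell\nmid pM$, all of which exceed $3$. The error terms with $d\le W^{\sigma/4}$ add up to $O(W^{1-\sigma/4})$. We apply the fundamental lemma in dimension $3$. It gives a $\delta_1>0$, depending only on $r$, such that
\begin{equation}\label{sifted}
\#\{z\in\mathcal A:\ m(z)\text{ has no prime factor below }n^{\delta_1}\}\gg\frac X{(\log n)^3}=Wn^{-o(1)}.
\end{equation}
We may assume that $n^{\delta_1}\le W$.

\medskip\noindent\emph{Large primes.}
We claim that there is a $\delta>0$, depending only on $r$, such that for all primes $\ell\ge n^{\delta_1}$,
\begin{equation}\label{large}
\#\{z\in\mathcal A:\ \ell\mid m(z)\}\ll Wn^{-2\delta}.
\end{equation}
Let $\Psi(z)$ be the right hand side of \eqref{crt} with $d=1$. Cut $1,\dots,W$ into intervals with between $n^{\delta_1}/5$ and $n^{\delta_1}/2$ terms, and apply Lemma \ref{partition} to each of them with $\kappa=2^{-r-2}$. We obtain $O(Wn^{-\tau\delta_1})$ progressions $z=z_1+d_1v$, whose lengths and differences $d_1$ are less than $\ell$.

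Consider one of these progressions which meets $\mathcal A$. Along it we can choose integers $U(v)$ with $U(v)/(qM)\equiv\Psi(z)\pmod1$, in such a way that all the numbers $U(v)/(qM)$ lie in one real interval of length $\kappa$. We can also arrange that $U(v)=u(z)$ for one $z\in\mathcal A$ in the progression. This equality then holds for every such $z$, because the two sides are congruent modulo $qM$ and differ by at most $|I|+\kappa qM<qM$.

The differences of order $r+1$ of $U(v)/(qM)$ are integers of absolute value at most $2^r\kappa<1$, so they vanish. Thus $U$ agrees on the progression with an integer-valued polynomial of degree at most $r$. Now consider the polynomial
\[
n'-f(U(v))-f(w(z_1+d_1v))
\]
modulo $\ell$. If it is not zero, then the progression contributes at most $3r$ values of $z$ to \eqref{large}. Suppose that it is zero. Since $w(z_1+d_1v)$ has degree one in $v$ modulo $\ell$, so does $U$. By Lemma \ref{curve} a), there is then a cube root of unity $\zeta$ modulo $\ell$ such that
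\begin{equation}\label{line}
u(z)\equiv-\zeta w(z)\pmod\ell
\end{equation}
for every $z\in\mathcal A$ in the progression.

It remains to count the $z\in\mathcal A$ satisfying \eqref{line} for a given $\zeta$. Use \eqref{crt} with $d=\ell$ and $u'=-\zeta w(z)$. The left hand side lies in $[0,1/\ell]$, and the last two terms on the right form a linear polynomial in $z$. By \eqref{equi}, there are at most $W/\ell+O(W^{1-\sigma})$ such $z$. Altogether the count in \eqref{large} is
\[
\ll Wn^{-\tau\delta_1}+Wn^{-\delta_1}+W^{1-\sigma},
\]
which proves the claim.

\medskip
Since $|\mathcal E|\le n^\delta$, comparing \eqref{sifted} with \eqref{large} gives a $z\in\mathcal A$ such that $m(z)$ has no prime factor below $n^{\delta_1}$ and none in $\mathcal E$. As $m(z)\le n$, it has at most $R$ prime factors. Theorem \ref{five} now provides $x_1,\dots,x_5\ge L/10$ with
\[
f(x_1)+\cdots+f(x_5)=3f(L)+aLB^2m(z).
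\]
By \eqref{remainder}, we can finish by taking $x_6=u(z)$ and $w=w(z)$.
\end{proof}

Taking $(a,c)=(4,1)$ and $(a,c)=(1,0)$ gives the following.

\begin{cor}\label{octa}
For every $\epsilon>0$, every sufficiently large $n$ is a sum of seven positive octahedral numbers, one of which is less than $n^\epsilon$. In particular the interval $(n-n^\epsilon,n)$ contains a sum of six positive octahedral numbers. The same statements hold for tetrahedral numbers.
\end{cor}

\section{Proof of Theorem \ref{five}}

We will use the classical large sieve \cite[Theorem 7.13]{ik}, in the form
\begin{equation}\label{sieve}
\sum_\chi\Big|\sum_{v\le N}a_v\chi(v)\Big|^2\le(Q^2+N)\sum_{v\le N}|a_v|^2,
\end{equation}
where $\chi$ runs over the primitive characters of conductor at most $Q$. If the inner sum is the $k$th power of a sum over a set of $H$ primes, then $\sum|a_v|^2\le k!\,H^k$.

The following lemma supplies the binary forms. We postpone its proof until we have seen how it is used.

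\begin{lem}\label{supply}
Fix $0<\eta<\frac1{10}$. Let $Z$ be large, and put $y=Z^{\eta/2}$. There are positive integers $s_0,t\le Z$, and a set $\mathcal L$ of at least $Z^{1-2\eta}$ primes not dividing $s_0t$, such that the following hold for every $\ell\in\mathcal L$.
\begin{itemize}
\item[\rm a)] We have $s_0\ell\le Z$. There are positive integers $i,j$ with $3i+j=s_0\ell$, $i+3j=t$ and $\frac12\le i/j\le2$, such that $ij\Delta$ is $y$-friable and $(\Delta,21)=1$.
\item[\rm b)] Every ideal class of $K_\ell=\Q(\sqrt{-s_0t\ell})$ contains a product of $\lceil2\log Z\rceil$ prime ideals, each of prime norm at most $y$.
\end{itemize}
\end{lem}

\begin{thm}\label{five}
Fix $\delta>0$ and $R\ge1$. For every sufficiently large $n$ there are a positive integer $B\le\exp((\log n)^{2/3})$, divisible by every prime up to $(\log n)^{1/2}$, and a set $\mathcal E$ of at most $n^\delta$ primes, with the following property. Let $m\le n$ be a positive integer with $m\equiv1\pmod B$ which has at most $R$ prime factors, none of them in $\mathcal E$. Let $L$ be a positive multiple of the largest divisor $B_0$ of $B$ prime to $21$, with $L^2\ge500B^2m$. Then there are integers $x_1,\dots,x_5\ge L/10$ such that
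\[
x_1+\cdots+x_5=3L,\qquad x_1^3+\cdots+x_5^3=3L^3+6LB^2m.
\]
\end{thm}
\begin{proof}
Apply Lemma \ref{supply} with $\eta=\min(\delta,1)/20$ and $Z=(\log n)^{1/\eta}$, so that $y=(\log n)^{1/2}$. Let $\Pi$ be the product of the primes which are at most $y$ or divide $s_0t$, and put
\[
B=\Pi^{\lceil10\log Z\rceil}.
\]
Then $\log B\ll y\log Z$, so $B$ has the required size.

Call an odd squarefree integer $d$ with $1<d\le n$ \emph{exceptional} if
\[
\Big|\sum_{\ell\in\mathcal L}\Big(\frac\ell d\Big)\Big|>2^{-R}|\mathcal L|.
\]
Put $k=\lceil2\log n/\log Z\rceil$. Then $n^2\le Z^k\le n^2Z$ and $k\le\log n=Z^\eta$. We apply \eqref{sieve} to the $k$th power of the sum above, and find that the number of exceptional $d$ is at most
\[
2\left(\frac{4^RkZ}{|\mathcal L|}\right)^k\le2Z^{4\eta k}\le2(n^2Z)^{4\eta}.
\]
Let $\mathcal E$ consist of the primes up to $Z$, together with one prime factor of each exceptional $d$. For large $n$ we have $|\mathcal E|\le n^\delta$.

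Now let $m$ be as in the statement. Then $m$ is odd, it has no exceptional divisor, and its prime factors all exceed $Z$. Expanding the product, we get
\[
\sum_{\ell\in\mathcal L}\ \prod_{p\mid m}\left(1+\Big(\frac{-s_0t\ell}p\Big)\right)\ge|\mathcal L|-(2^R-1)2^{-R}|\mathcal L|>0.
\]
So there is an $\ell\in\mathcal L$ such that every prime factor of $m$ splits in $K_\ell$.

We check that $m$ is everywhere a local norm from $K_\ell$. This is clear at infinity and at the primes dividing $m$. At the primes dividing $2s_0t$ it is a square, since $m\equiv1\pmod B$ and $8\mid B$. At every other prime except $\ell$, it is a unit and $K_\ell$ is unramified. The condition at $\ell$ then follows from Hilbert reciprocity. By the Hasse norm theorem, $m$ is the norm of an element of $K_\ell$.

Take $i,j$ as in Lemma \ref{supply} a), and put $s=s_0\ell$. By Lemma \ref{supply} b), we may apply Lemma \ref{norm} with $D=st$ and $z=\Pi^{\lceil2\log Z\rceil}$. It shows that $(2gz)^2m$ has the form $X^2+stY^2$, where $g^2\mid s_0t$.

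The number $ijg$ is at most $Z^3$, and all its prime factors divide $\Pi$. Hence $8ijgz\mid B$, and $B^2m$ has the form $(4ij)^2(X^2+stY^2)$. Similarly $\Delta\le Z^3$ is $y$-friable and prime to $21$, so it divides $B_0$, and therefore $L$. We finish by applying Lemma \ref{identity} with $B^2m$ in place of $m$.
\end{proof}

It remains to prove Lemma \ref{supply}. For part a) we rely on a theorem of Lachand \cite{lachand}, which is proved by the method of Green and Tao. Here $\rho$ denotes Dickman's function.

\begin{lem}\label{lachand}
Fix real numbers $u_1,\dots,u_k\ge1$, and fix affine-linear forms $\phi_1,\dots,\phi_k$ in two variables, with integer coefficients, whose linear parts are nonzero and pairwise nonproportional. Let $\mathcal K\subset[-Z,Z]^2$ be a convex body on which every $\phi_h$ takes values in $[1,Z]$. Then the number of integer points of $\mathcal K$ at which $\phi_h$ is $Z^{1/u_h}$-friable for every $h$ is
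\[
\operatorname{vol}(\mathcal K)\,\rho(u_1)\cdots\rho(u_k)+o(Z^2).
\]
\end{lem}

We need the quadratic factor of $\Delta$ to be friable as well. This factor is a norm form, so its friability is unaffected when we multiply by a fixed algebraic integer. Frantzikinakis and Host \cite{fh} use multiplication by algebraic integers in a similar way, to remove a quadratic factor from a correlation of multiplicative functions.

\begin{lem}\label{pairs}
Let $\eta,Z,y$ be as in Lemma \ref{supply}, and use the notation \eqref{forms}. There are $\gg_\eta Z^2$ pairs of positive integers $i,j$ with $s,t\le Z$ and $\frac12\le i/j\le2$, such that $ij\Delta$ is $y$-friable, $(\Delta,21)=1$, and $s$ has a prime factor greater than $Z^{1-\eta}$.
\end{lem}
\begin{proof}
Let $\omega=\frac{3+\sqrt5}2$. We identify $(i,j)$ with the element $\xi=i+j\omega$ of the ring of integers of $\Q(\sqrt5)$, so that $\Nm\xi=i^2+3ij+j^2$. Let $\mathcal B$ be the set of $\xi\equiv1\pmod{21}$ with $T\le i,j\le\frac32T$.

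We first show that, for large $T$, the norm of $\xi$ is $T^{\eta/2}$-friable for at least $c_0|\mathcal B|$ elements of $\mathcal B$, where $c_0>0$ depends only on $\eta$. Put $k=\lceil8/\eta\rceil$, and consider the products $\mathfrak a=\mathfrak p_1\cdots\mathfrak p_k$ of prime ideals with
\[
T^{(2-\eta/3)/k}<\Nm\mathfrak p_h\le T^{(2-\eta/4)/k}.
\]
The nonzero elements of $\mathfrak a$ have length $\gg(\Nm\mathfrak a)^{1/2}$, so as a lattice $\mathfrak a$ has a basis of vectors of length $O((\Nm\mathfrak a)^{1/2})=o(T)$. It is also prime to $21$. Thus it contains $(1+o(1))|\mathcal B|/\Nm\mathfrak a$ elements of $\mathcal B$, and all of these have $T^{\eta/2}$-friable norm. By the prime ideal theorem, the sum of $1/\Nm\mathfrak a$ over the tuples $(\mathfrak p_1,\dots,\mathfrak p_k)$ tends to a positive limit. Each $\xi$ is counted for $O_\eta(1)$ tuples, so $c_0$ exists.

Next put
\[
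c_2=\rho(2/\eta)^3\left(1-\rho\Big(\frac1{1-\eta}\Big)\right)>0,\qquad H=\left\lceil\frac4{c_0c_2}\right\rceil.
\]
We will choose multipliers $\mu_h=g_h+21\omega$ for $1\le h\le H$, where $g_h\ge1000$ and $g_h\equiv1\pmod{21}$. The coordinates of $\mu_h\xi$ are
\[
i_h=g_hi-21j,\qquad j_h=21i+(g_h+63)j.
\]
For $\xi\in\mathcal B$ they are positive, their ratio lies in $[\frac12,2]$, and $(i_h,j_h)\equiv(1,0)\pmod{21}$.

Multiplication by $\omega$ has no rational eigenvalue. So for a fixed nonzero rational linear form $\phi$, the forms $\xi\mapsto\phi((g+21\omega)\xi)$ are pairwise nonproportional as $g$ varies. We can therefore choose the $g_h$ one at a time so that the $4H$ forms
\[
i_h,\qquad j_h,\qquad i_h+j_h,\qquad 3i_h+j_h
\]
are pairwise nonproportional. Having done so, take $T$ to be a small constant multiple of $Z$, so that $3i_h+j_h$ and $i_h+3j_h$ are at most $Z$ throughout the square $T\le i,j\le\frac32T$.

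Choose $\xi\in\mathcal B$ at random. Let $E_h$ be the event that $i_h$, $j_h$ and $i_h+j_h$ are $y$-friable and that $3i_h+j_h$ is not $Z^{1-\eta}$-friable. Write $(i,j)=(1+21i',21j')$, and apply Lemma \ref{lachand} together with inclusion-exclusion. We find that $E_h$ has probability $c_2+o(1)$, and that $E_h\cap E_{h'}$ has probability $c_2^2+o(1)$ for $h\ne h'$. By Chebyshev's inequality, the probability that none of the $E_h$ occurs is at most $1/(Hc_2)+o(1)<c_0/2$.

Hence there is an $h$ such that, for at least $c_0|\mathcal B|/(2H)$ elements $\xi$, the event $E_h$ occurs and $\Nm\xi$ is $y$-friable. For large $Z$ the norm of $\mu_h\xi$ is then $y$-friable as well. The corresponding pairs $(i_h,j_h)$ are distinct, and they have all the required properties.
\end{proof}

For part b) of Lemma \ref{supply} we use the following special case of the large sieve of Duke and Kowalski \cite[Theorem 4]{duke-kowalski}.

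\begin{lem}\label{dk}
There is an absolute constant $C$ with the following property. If $\mathcal F$ is a set of normalized cuspidal newforms of weight one and level at most $Q$, with Fourier coefficients $\lambda_F(v)$, and if $N\ge Q^C$, then for every $\epsilon>0$,
\[
\sum_{F\in\mathcal F}\Big|\sum_{v\le N}a_v\lambda_F(v)\Big|^2\ll_\epsilon N^{1+\epsilon}\sum_{v\le N}|a_v|^2.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{supply}]
Call a sequence $\lambda$ \emph{biased} if $|\sum_{p\le y}\lambda(p)|\ge\pi(y)/10$.

We first remove the biased quadratic characters. Apply \eqref{sieve} to $k$th powers, with $k=\lceil10/\eta\rceil$. It shows that only $O((\log Z)^k)$ primitive quadratic characters of conductor at most $4Z^2$ are biased. By the Siegel--Walfisz theorem, each of their conductors $d$ exceeds $(\log Z)^{4k}$. For a given $d$, the number of pairs $s,t\le Z$ with $d\mid4st$ is $O(Z^2d^{-1/2})$. So after discarding $o(Z^2)$ of the pairs in Lemma \ref{pairs}, we may assume that no primitive quadratic character with conductor dividing $4st$ is biased.

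For each remaining pair write $s=s_0\ell$, where $\ell>Z^{1-\eta}$ is prime and $s_0<Z^\eta$. Some value of $(s_0,t)$ occurs for $\gg Z^{1-\eta}$ pairs, and these pairs give distinct primes $\ell$. At most one of these primes divides $s_0t$, and we discard it. The remaining fields $K_\ell$ are distinct, and their discriminants have absolute value at most $4Z^2$.

For a character $\psi$ of the class group of $K_\ell$, put $\lambda_\psi(v)=\sum_{\Nm\mathfrak a=v}\psi(\mathfrak a)$. If $\psi$ is not real, these are the coefficients of a cuspidal newform of weight one, whose level is the absolute value of the discriminant. Fix $k'$, depending only on $\eta$, such that $y^{k'}\ge(4Z^2)^C$. Since $|\lambda_\psi(p)|\le2$, we have
\[
\Big(\sum_{p\le y}\lambda_\psi(p)\Big)^{k'}=k'!\sum_{p_1<\cdots<p_{k'}\le y}\lambda_\psi(p_1\cdots p_{k'})+O(\pi(y)^{k'-1}).
\]
If $\lambda_\psi$ is biased, the sum on the right has absolute value $\gg\pi(y)^{k'}$. By Lemma \ref{dk} with a small enough $\epsilon$, the number of biased newforms is
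\[
\ll y^{k'(1+\epsilon)}\pi(y)^{-k'}\ll Z^{1/2}.
\]
Discard the corresponding primes $\ell$, and let $\mathcal L$ be the set of those that remain. For large $Z$ we have $|\mathcal L|\ge Z^{1-2\eta}$, and a) holds.

Finally let $\ell\in\mathcal L$, and let $\mathcal G$ be the set of prime ideals of $K_\ell$ of prime norm at most $y$. The quadratic character of $K_\ell$ is not biased, so $|\mathcal G|\ge\frac9{10}\pi(y)$. If $\psi$ is real and nontrivial, then genus theory gives $\lambda_\psi(p)=\chi_1(p)+\chi_2(p)$, where $\chi_1,\chi_2$ are nontrivial primitive quadratic characters with conductors dividing $4s_0t\ell$. Thus every nontrivial $\psi$, real or not, satisfies
\[
\Big|\sum_{\mathfrak p\in\mathcal G}\psi(\mathfrak p)\Big|\le\frac{\pi(y)}5\le\frac{|\mathcal G|}4.
\]
Let $h\le4Z^2$ be the class number of $K_\ell$, and let $E=\lceil2\log Z\rceil$. By orthogonality, the number of $E$-tuples of elements of $\mathcal G$ whose product lies in a given class is at least
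\[
\frac{|\mathcal G|^E}h\left(1-h\,4^{-E}\right)>0.
\]
This proves b).
\end{proof}

\end{document}
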